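\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Dimension of self-affine sets with small holes: arbitrary matrices and a sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a self-affine set with coding space $(\Sigma,\sigma)$, and let $\Lambda_U$ be the projection of the set of sequences whose orbits avoid a hole $U\subset\Sigma$. We find the deficit $\dim\Lambda-\dim\Lambda_U$ for small holes, for arbitrary invertible matrices of norm less than $1/2$ and almost all translations. When $U$ is any union of cylinders of length $n$, the deficit is the minimum, over the ergodic K\"aenm\"aki measures $\mu$, of an explicit main term plus an error $O(n\mu(U)^2)$. The error and the permitted size of the hole are of optimal order. Asymptotic formulae for cylinders and for Euclidean balls follow. The results also hold without genericity under the strong open set condition and suitable irreducibility.
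\end{abstract}

\maketitle

\section{Introduction}

Suppose that a subset of the phase space of a dynamical system is declared to be a hole, and that an orbit is discarded when it meets the hole. Two quantities measure the effect: the rate at which mass leaks out, studied since \cite{PY}, and the dimension of the survivor set, which consists of the orbits that are never discarded. For conformal expanding systems, both the escape rate and the loss of dimension are to first order proportional to the measure of the hole, with a correction if the hole shrinks to a periodic point \cite{KL,BY,FP}. The statement about escape rates has been extended to $\phi$-mixing measures and to rather general holes \cite{HY,DHY}, and error estimates are available under strong decay of correlations \cite{FFT}.

On a self-affine set the loss of dimension is harder to find, because the geometric potential is not multiplicative. Ferguson, Jordan and Rams \cite{FJR} treated Bedford--McMullen carpets. Koivusalo and Rams \cite{KR} found the first-order term for typical translations, when the hole is one cylinder shrinking to a point. They assume either that the matrices are diagonal, or that the pressure is differentiable at its zero and the K\"aenm\"aki measure is strong-Gibbs. They point out that their method does not readily reach even triangular matrices.

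Much has since been learned about K\"aenm\"aki measures. Bochi and Morris \cite{BM} proved that there are finitely many ergodic ones and that these satisfy a Gibbs inequality. Morris \cite{Mor} proved that the totally ergodic ones are $\psi$-mixing, and an exponential rate is known in some cases \cite{Pir}. We know of no corresponding progress on the dimension deficit.

In this article we remove the structural assumptions on the matrices, allow holes of any shape, and obtain the optimal error term (Theorem \ref{thm:main}). We deduce formulae for cylinders (Theorem \ref{thm:cyl}) and for Euclidean balls (Theorem \ref{thm:ball}). The proof represents each ergodic K\"aenm\"aki measure by a Markov chain on a product of projective spaces and shows that this chain mixes exponentially fast, up to a period. The reduction to irreducible representations is in the spirit of \cite{BM}. The study of the chain adapts arguments of Furstenberg and Kifer \cite{FK}, Guivarc'h and Raugi \cite{GR}, and Guivarc'h and Le Page \cite{GLP}. The hole is then handled by an induction like the one in the Lov\'asz local lemma.

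\section{Set-up and main results}\label{sec:setup}

Let $k\ge2$ and let $f_i(x)=A_ix+\tau_i$, $1\le i\le k$, where $A_i\in GL_d(\R)$ and $\|A_i\|<1$. Let $\Lambda$ be the attractor. Write $\Sigma=\{1,\dots,k\}^{\mathbb N}$, $\Sigma_n=\{1,\dots,k\}^n$, $\sigma$ for the shift and $\pi\colon\Sigma\to\Lambda$ for the natural projection. For a word $u=i_1\cdots i_n$ put $A_u=A_{i_1}\cdots A_{i_n}$ and $f_u=f_{i_1}\circ\dots\circ f_{i_n}$, and let $[u]$ be its cylinder. The first $n$ letters of $\omega$ are denoted by $\omega|_n$. Dimension means Hausdorff dimension.

Let $\sigma_1(A)\ge\dots\ge\sigma_d(A)$ be the singular values of $A$. For $j-1\le s\le j\le d$ set $\varphi^s=\sigma_1\cdots\sigma_{j-1}\sigma_j^{s-j+1}$. The \emph{pressure}, and the \emph{energy} of an invariant measure $\eta$, are
\[
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{u\in\Sigma_n}\varphi^s(A_u),\qquad
E_\eta(s)=\lim_{n\to\infty}\frac1n\int\log\varphi^s(A_{\omega|_n})\,d\eta .
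\]
We assume throughout that $P(d)\le0$, since otherwise the dimension formula is cut off at $d$. Let $s_0\in(0,d]$ be the zero of $P$, and let $m=\lceil s_0\rceil$. Let $\K$ be the set of ergodic \emph{K\"aenm\"aki measures} \cite{Kae}, that is, of ergodic $\mu$ with $h_\mu+E_\mu(s_0)=0$, where $h_\mu$ is the entropy. This set is finite and non-empty. For $\mu\in\K$ put
\[
\chi(\mu)=-\lim_{n\to\infty}\frac1n\int\log\sigma_m(A_{\omega|_n})\,d\mu>0 .
\]

For $U\subset\Sigma$ the \emph{survivor sets} are
\[
\Sigma_U=\{\omega\in\Sigma:\sigma^j\omega\notin U\text{ for all }j\ge0\},\qquad \Lambda_U=\pi(\Sigma_U).
\]
A \emph{hole of depth $n$} is a non-empty union of cylinders of length $n$. The main term of our formula is the mass of those points of the hole that do not return quickly:
\[
\theta_n(\mu,U)=\mu\Big(U\setminus\bigcup_{j=1}^n\sigma^{-j}U\Big).
\]

We work under either of the following conditions.
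\begin{itemize}
\item[(A)] $\|A_i\|<1/2$ for all $i$, and $(\tau_1,\dots,\tau_k)$ lies outside a Lebesgue null set that depends only on the matrices.
\item[(B)] The strong open set condition holds. Moreover, either $d\in\{2,3\}$ and the matrices are strongly irreducible and proximal, or they generate a Zariski dense subgroup of $GL_d(\R)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \textup{(A)} or \textup{(B)}. There are $c,C>0$ with the following property. If $U$ is a hole of depth $n$ and $n\mu(U)\le c$ for all $\mu\in\K$, then
\[
\min_{\mu\in\K}\Big(\frac{\theta_n(\mu,U)}{\chi(\mu)}-Cn\mu(U)^2\Big)\le\dim\Lambda-\dim\Lambda_U\le
\min_{\mu\in\K}\Big(\frac{\theta_n(\mu,U)}{\chi(\mu)}+Cn\mu(U)^2\Big).
\]
\end{theorem}

If a word $w$ has least period $\ell\le|w|$, let $w^+=(w|_\ell)w$ be its extension by one more period. We write $a\sim b$ for $a/b\to1$.

\begin{theorem}\label{thm:cyl}
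Assume \textup{(A)} or \textup{(B)}. There is $\kappa<1$ such that, uniformly in $w\in\Sigma_n$ as $n\to\infty$,
\[
\dim\Lambda-\dim\Lambda_{[w]}=\big(1+O(\kappa^{n/2})\big)\min_{\mu\in\K}\frac{\mu[w]-\mu[w^+]}{\chi(\mu)} .
\]
In particular, for every $\omega\in\Sigma$,
\[
\dim\Lambda-\dim\Lambda_{[\omega|_n]}\sim
\begin{cases}
\displaystyle\min_{\mu\in\K}\frac{\mu[\omega|_n]}{\chi(\mu)},&\omega\text{ not periodic},\\[3mm]
\displaystyle\min_{\mu\in\K}\frac{\mu[\omega|_n]-\mu[\omega|_{n+\ell}]}{\chi(\mu)},&\omega\text{ of least period }\ell .
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:ball}
Assume \textup{(A)} or \textup{(B)}, and let $y\in\Lambda$. Put $U_r=\pi^{-1}B(y,r)$. Let $U_r^\circ$ be obtained from $U_r$ by removing the sets $uU_r=\{u\omega:\omega\in U_r\}$ for all non-empty words $u$ with $f_u(y)=y$. Then, as $r\to0$,
\[
\dim\Lambda-\dim\Lambda_{U_r}\sim\min_{\mu\in\K}\frac{\mu(U_r^\circ)}{\chi(\mu)},
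\]
and $\mu(U_r^\circ)$ is comparable to $\mu(U_r)$. If $y$ is not fixed by any such $f_u$, then $U_r^\circ=U_r$.
\end{theorem}

\begin{remark}
(1) Theorem \ref{thm:cyl} extends \cite[Theorems 2.1, 2.2 and 4.11]{KR} to all matrices, and $s_0$ may be an integer. The minimum is already needed for diagonal matrices \cite[Remark 4.12]{KR}. At a periodic point, the quotient of the deficit by $\mu[\omega|_n]$ need not converge even if $\K=\{\mu\}$; see Remark \ref{rem:periodic}.

(2) Neither the error term nor the bound $n\mu(U)\le c$ in Theorem \ref{thm:main} can be improved, except in the constants; see Remark \ref{rem:sharp}.

(3) Conditions (A) and (B) serve only to identify dimensions with zeros of pressures. For $d\ge4$, case (B) relies on the recent preprint \cite{LPZ}. Nothing else does.
\end{remark}

\section{Pressure formulae and a reduction}\label{sec:pressure}

Let $U$ be a hole of depth $n$. Call a word \emph{admissible} if none of its subwords of length $n$ defines a cylinder of $U$. Define $P_U$ like $P$, summing over admissible words only. After deleting its last $k^n$ letters, an admissible word extends to a point of $\Sigma_U$. So $P_U$ is the pressure of the subshift $\Sigma_U$. If $\Sigma_U\ne\emptyset$, let $s_U$ be the zero of $P_U$.

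\begin{theorem}\label{thm:dim}
Assume \textup{(A)} or \textup{(B)}. Then $\dim\Lambda=s_0$. There is $c>0$ such that $\dim\Lambda_U=s_U$ for every hole of depth $n$ with $n\mu(U)\le c$ for all $\mu\in\K$.
\end{theorem}

\begin{proof}[Proof under \textup{(A)}]
By \cite[Theorem 5.2]{KV}, if $\|A_i\|<1/2$, then for almost all translations the projection of a given subshift has dimension equal to the zero of its pressure, truncated at $d$. There are countably many holes of finite depth.
\end{proof}

Case (B) is proved in Section \ref{sec:sosc}. Our main task is thus to estimate $s_0-s_U$. Until the end of Section \ref{sec:holes}, the constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on the matrices. They may change from line to line.

The Zariski closure $G$ of the semigroup generated by the $A_i$ is a group. Let $H$ be its Zariski identity component. It is an irreducible variety and a normal subgroup, and $F=G/H$ is finite. For $\gamma\in F$ write $\gamma u$ for the coset $\gamma A_u$. Call $u$ a \emph{loop} if $A_u\in H$. Choose representatives $R_\gamma\in\gamma$ and put
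\[
g(\gamma,u)=R_\gamma A_uR_{\gamma u}^{-1}\in H .
\]
Then $g(\gamma,uv)=g(\gamma,u)g(\gamma u,v)$. For all $\gamma,\gamma'$, the set $\{g(\gamma,u):\gamma u=\gamma'\}$ is Zariski dense in $H$.

Representations of $H$ will be algebraic and act on row vectors from the right. A \emph{limit} of a set of endomorphisms is a non-zero limit of scalar multiples of its elements. The next lemma is known, see \cite[Chapter 4]{BQ}.

\begin{lemma}\label{lem:prox}
For every irreducible representation $V$ of $H$ there are $q\ge1$ and an irreducible representation $V'$ such that $\|g\|_{V'}\asymp\|g\|_V^q$ on $H$, and every Zariski dense subsemigroup of $H$ has a limit of rank one on $V'$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a limit of $H$ on $V$ of least rank $q$. By Chevalley's theorem, $\wedge^qV$ is a direct sum of irreducible subspaces. The rank one map $\wedge^q\Pi$ preserves them, so it is non-zero on exactly one of them, say $V'$. Let $\Pi'$ be any limit. By irreducibility $\Pi'g\Pi\neq0$ for some $g\in H$. This map is a limit and so has rank $q$. Hence $\wedge^q\Pi'$ is non-zero on $V'$, and compactness gives the norm estimate. Finally, the least rank of a limit of an irreducible real semigroup equals that of its Zariski closure, by the Gol'dsheid--Margulis theorem \cite[Lemma 6.23]{BQ}.
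\end{proof}

Choose a composition factor of the $H$-module $\wedge^{m-1}\R^d$ and one of $\wedge^m\R^d$. Apply Lemma \ref{lem:prox} to get representations $W_1,W_2$ and integers $q_1,q_2$. There are finitely many such pairs $W=(W_1,W_2)$. For $m-1\le s\le m$ put
\[
\Phi_W^s(\gamma,u)=\|g(\gamma,u)\|_{W_1}^{\beta_1(s)}\|g(\gamma,u)\|_{W_2}^{\beta_2(s)},\qquad
\beta_1(s)=\frac{m-s}{q_1},\quad\beta_2(s)=\frac{s-m+1}{q_2}.
\]
Since $\varphi^s(A)=\|\wedge^{m-1}A\|^{m-s}\|\wedge^mA\|^{s-m+1}$, we have $\Phi_W^s(\gamma,u)\le C\varphi^s(A_u)$.

The potential $\Phi_W^s$ is submultiplicative over the map $\hat\sigma(\gamma,\omega)=(\gamma\omega_1,\sigma\omega)$ of $F\times\Sigma$. Define its pressures $P^W$, $P^W_U$ and its energy $E^W_{\hat\eta}$ as before, summing also over $\gamma$. Every ergodic $\eta$ on $\Sigma$ has an ergodic lift $\hat\eta$, and lifts have the same entropy. The top Lyapunov exponent of a block triangular cocycle is the largest of those of its diagonal blocks. Hence, for ergodic $\hat\eta$ with projection $\eta$,
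\begin{equation}\label{eq:energy}
E_\eta(s)=\max_WE^W_{\hat\eta}(s),\qquad m-1\le s\le m,
\end{equation}
and one pair $W$ attains the maximum for all these $s$.

On a subshift, the pressure of a submultiplicative potential is the maximum of entropy plus energy over ergodic measures \cite{CFH}. Therefore
\begin{equation}\label{eq:max}
P(s)=\max_WP^W(s),\qquad P_U(s)=\max_WP^W_U(s),\qquad m-1\le s\le m.
\end{equation}
We call $W$ \emph{critical} if $P^W(s_0)=0$.

\section{K\"aenm\"aki measures as Markov chains}\label{sec:chain}

Fix a critical pair $W$, and write $\Phi=\Phi_W^{s_0}$. Note that $\beta_1(s_0)=0$ when $s_0$ is an integer. The arguments below allow this.

\begin{lemma}\label{lem:align}
For every $L$ there are $c>0$ and $N$ such that the following holds for all $\gamma,\gamma'\in F$ and every set $X$ of at most $L$ unit vectors in $W_1\cup W_2$.
\begin{itemize}
\item[(a)] For each $g\in H$ there is a word $v$ with $|v|\le N$, $\gamma v=\gamma'$ and $\|xg(\gamma,v)g\|\ge c\|g\|$ for all $x\in X$.
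\item[(b)] For each $n$, the set $\mathcal G$ of $u\in\Sigma_n$ with $\|xg(\gamma,u)\|\ge c\|g(\gamma,u)\|$ for all $x\in X$ satisfies $\sum_{u\in\mathcal G}\Phi(\gamma,u)\ge c\sum_{u\in\Sigma_n}\Phi(\gamma',u)$.
\end{itemize}
Here norms are taken in the representation containing $x$.
\end{lemma}

\begin{proof}
For $x\ne0$ and a non-zero endomorphism $T$, the set $\{g'\in H:xg'T\ne0\}$ is Zariski open, and it is non-empty by irreducibility. Any finite intersection of such sets therefore contains some $g(\gamma,v)$ with $\gamma v=\gamma'$. Compactness of the unit spheres gives (a).

For (b), take the word $v$ given by (a) for $g=g(\gamma',u)$, and send $u$ to $(vu)|_n$. This map is boundedly many-to-one. Deleting at most $N$ final letters changes all norms by bounded factors. So the image lies in $\mathcal G$ for a suitable $c$, and $\Phi(\gamma,(vu)|_n)\asymp\Phi(\gamma',u)$.
\end{proof}

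Let $Z=F\times\mathbb P(W_1)\times\mathbb P(W_2)$, and call the subsets with fixed first coordinate \emph{fibres}. We represent lines by unit vectors. On a fibre we use the maximum of the two distances $\dist(x,x')=\|x\wedge x'\|$. For $z=(\gamma,x_1,x_2)$ put
\[
zu=\big(\gamma u,\,x_1g(\gamma,u),\,x_2g(\gamma,u)\big),\qquad
\psi^s(z,u)=\prod_{j=1}^2\|x_jg(\gamma,u)\|^{\beta_j(s)},
\]
and let $\psi=\psi^{s_0}$. Then $\psi(z,uv)=\psi(z,u)\psi(zu,v)$.

Let $\Psi_n(z)=\sum_{u\in\Sigma_n}\psi(z,u)$ and $S_n=\max_\gamma\sum_{u\in\Sigma_n}\Phi(\gamma,u)$. By Lemma \ref{lem:align}(b), $cS_n\le\Psi_n\le S_n$. The sequence $S_n$ is submultiplicative, $\min\Psi_n$ is supermultiplicative, and both have exponential growth rate $0$. So $S_n\ge1\ge\min\Psi_n$, and hence $S_n\asymp\Psi_n\asymp1$.

Let $\alpha>0$ be at most the least positive $\beta_j(s_0)$. For $z,z'$ in the fibre of $\gamma$ we have
\begin{equation}\label{eq:psiholder}
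|\psi(z,u)-\psi(z',u)|\le C\Phi(\gamma,u)\dist(z,z')^\alpha .
\end{equation}
So the functions $\Psi_n$ are uniformly H\"older. A uniform limit point $h$ of their Ces\`aro averages is H\"older and satisfies $h\asymp1$ and $\sum_i\psi(z,i)h(zi)=h(z)$. Define transition probabilities by
\[
p(z,u)=\psi(z,u)\frac{h(zu)}{h(z)}.
\]
They satisfy
\begin{equation}\label{eq:p}
\begin{gathered}
p(z,i)\ge c,\qquad p(z,u)\asymp\psi(z,u)\le\Phi(\gamma,u),\\
|p(z,u)-p(z',u)|\le C\Phi(\gamma,u)\dist(z,z')^\alpha .
\end{gathered}
\end{equation}
For the last estimate, note that $\psi(z,u)h(zu)$ is a limit of averages of $\sum_{v\in\Sigma_n}\psi(z,uv)$. Then use \eqref{eq:psiholder} and $\sum_{v\in\Sigma_n}\Phi(\gamma,uv)\le C\Phi(\gamma,u)$.

Let $\PP_z$ be the measure on $\Sigma$ with $\PP_z[u]=p(z,u)$, and let $\EE_z$ be its expectation. Under $\PP_z$, the sequence $z_n=z(\omega|_n)$ is a Markov chain with operator $Q\phi(z)=\sum_ip(z,i)\phi(zi)$. Fix an ergodic stationary probability measure $\nu$ on $Z$, and let $\PP_\nu$ be the law of $(z,\omega)$ when $z$ has law $\nu$. The law $\hat\mu_W$ of $(\gamma,\omega)$ under $\PP_\nu$ is $\hat\sigma$-invariant and ergodic. Let $\mu_W$ be its projection to $\Sigma$, and let $-\chi_W$ be the slope of the affine function $s\mapsto E^W_{\hat\mu_W}(s)$.

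\begin{lemma}\label{lem:gibbs}
We have $\hat\mu_W[\gamma,u]\asymp\Phi(\gamma,u)$, $\mu_W\in\K$ and $\chi_W\le\chi(\mu_W)$. Conversely, every $\mu\in\K$ equals $\mu_W$ for some critical $W$ with $\chi_W=\chi(\mu)$.
\end{lemma}

\begin{proof}
The upper bound on $\hat\mu_W$ follows from \eqref{eq:p}. By stationarity, for every $j$,
\[
\hat\mu_W[\gamma',u]=\int\sum_{|v|=j,\ \gamma v=\gamma'}p(z,vu)\,d\nu(z).
\]
Sum over $j\le N$ and use Lemma \ref{lem:align}(a) to get the lower bound.

It follows that $h_{\hat\mu_W}+E^W_{\hat\mu_W}(s_0)=0$. By \eqref{eq:energy} and the variational principle, $\mu_W\in\K$ and $E^W_{\hat\mu_W}(s_0)=E_{\mu_W}(s_0)$. Since $E^W_{\hat\mu_W}\le E_{\mu_W}$ to the left of $s_0$, we get $\chi_W\le\chi(\mu_W)$.

Conversely, let $\mu\in\K$, let $\hat\eta$ be an ergodic lift, and let $W$ attain the maximum in \eqref{eq:energy} for all $s$. Then $W$ is critical. By subadditivity,
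\[
\sum_{\gamma\in F,\ u\in\Sigma_n}\hat\eta[\gamma,u]\log\frac{\Phi(\gamma,u)}{\hat\eta[\gamma,u]}\ge n\big(h_{\hat\eta}+E^W_{\hat\eta}(s_0)\big)=0 .
\]
So the relative entropy of $\hat\eta$ with respect to $\hat\mu_W$ on these partitions is bounded in $n$. Hence $\hat\eta\ll\hat\mu_W$, and the two measures are equal by ergodicity.
\end{proof}

Write $\hat\mu=\hat\mu_W$ and $\mu=\mu_W$. From \eqref{eq:p} and Lemma \ref{lem:gibbs}, for Borel sets $E\subset\Sigma$,
\begin{equation}\label{eq:mu}
\begin{gathered}
\PP_z(E)\le C\hat\mu(\{\gamma\}\times E)\le C\mu(E),\qquad \mu[ui]\ge c\mu[u],\\
\mu([u]\cap\sigma^{-|u|}E)\le C\mu[u]\mu(E).
\end{gathered}
\end{equation}

In the next two lemmas we fix $j\in\{1,2\}$. We write $g_n$ for $g(\gamma,\omega|_n)$ acting on $W_j$, and $\lambda_1\ge\lambda_2\ge\dots$ for its Lyapunov exponents with respect to $\hat\mu$.

\begin{lemma}\label{lem:lln}
We have $\frac1n\EE_z\log\|xg_n\|\to\lambda_1$, uniformly in $z\in Z$ and in unit vectors $x\in W_j$.
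\end{lemma}

\begin{proof}
Consider the Feller chain $(z_n,xg_n)$ on $Z\times\mathbb P(W_j)$, started from an ergodic stationary measure. By Birkhoff's theorem, $\frac1n\log\|xg_n\|$ tends almost surely to the integral of the continuous function $\EE_z\log\|xg_1\|$. By \eqref{eq:mu}, $\frac1n\log\|g_n\|\to\lambda_1$ almost surely. Lemma \ref{lem:align}(b) with $X=\{x_1,x_2,x\}$ shows that for each $n$ these two quantities differ by $O(1/n)$ with probability at least $c$. So the integral equals $\lambda_1$ for every stationary measure. The Krylov--Bogolyubov argument gives the uniform convergence.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose $\dim W_j\ge2$. The marginal $\bar\nu$ of $\nu$ on $\mathbb P(W_j)$ gives no mass to proper subspaces, and $\lambda_1>\lambda_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: subspaces have no mass.} For a subspace $Y$ let $Z_Y$ be the set of points in a given fibre $\gamma$ with $x_j\in Y$. Suppose that $\nu(Z_Y)>0$ for some proper $Y$, and let $\mathcal Y$ be the family of such subspaces of least dimension. By stationarity and $p>0$, this family is invariant under $g(\gamma,v)$ for all loops $v$. Fix $Y_0\in\mathcal Y$. For $Y\in\mathcal Y$, minimality and \eqref{eq:mu} give
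\[
\PP_\nu(z_0\in Z_Y,\ z_t\in Z_{Y_0})\le C\nu(Z_Y)\,\hat\mu\{(\gamma,\omega):Yg(\gamma,\omega|_t)=Y_0\}.
\]
The Ces\`aro averages of the left side tend to $\nu(Z_Y)\nu(Z_{Y_0})$. The events on the right are disjoint for distinct $Y$. Hence $\#\mathcal Y\le C/\nu(Z_{Y_0})$. By Zariski density $H$ permutes the finite family $\mathcal Y$, and being connected it fixes each member. This contradicts irreducibility.

\emph{Step 2: products become of rank one.} Extend the stationary chain to negative times. Let $u_n=\omega_{-n+1}\cdots\omega_0$, and let $\gamma_{-n}$ be the fibre of $z_{-n}$. Let $M(\gamma,u)$ be the law of the coordinate $x_j$ of $z_0$, conditioned on $(\gamma_{-n},u_n)=(\gamma,u)$. By \eqref{eq:p} and Lemma \ref{lem:gibbs},
\[
M(\gamma,u)\in\mathcal D\,g(\gamma,u),
\]
where $\mathcal D$ is the compact set of probability measures bounded by $C\bar\nu$, and maps act on measures by push-forward. The martingale $M_n=M(\gamma_{-n},u_n)$ converges weakly, almost surely, to a measure $M_\infty$ with mean $\bar\nu$.

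Let $v$ be a loop. Given $(\gamma_{-n},u_n)$, the event $u_{n+|v|}=vu_n$ has probability at least some $c_v>0$, by Lemma \ref{lem:gibbs}. So for continuous $\phi$, orthogonality of martingale increments gives
\[
\sum_n\EE\big|M(\gamma_{-n},vu_n)(\phi)-M_n(\phi)\big|^2\le c_v^{-1}\sum_n\EE\big|M_{n+|v|}(\phi)-M_n(\phi)\big|^2<\infty .
\]
Thus, almost surely, $M(\gamma_{-n},vu_n)\to M_\infty$ for every loop $v$.

Fix such a path. Let $\Pi$ be a limit point of the normalised maps $g(\gamma_{-n},u_n)$, along a subsequence on which $\gamma_{-n}=\gamma$ is constant. By Step 1, the push-forward of a measure in $\mathcal D$ by a non-zero endomorphism is well defined and jointly continuous. Hence $M_\infty\in\mathcal D\,g(\gamma,v)\Pi$ for all loops $v$, and then $M_\infty\in\mathcal DT$ for every limit $T$ of these maps. By Lemma \ref{lem:prox} and irreducibility, some such $T$ has rank one. So $M_\infty$ is the point mass at a line $x_\infty$, and $x_\infty$ has law $\bar\nu$. Since also $M_\infty\in\mathcal D\Pi$, Step 1 forces the image of $\Pi$ to be $x_\infty$.

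\emph{Step 3: the gap.} The whole construction can be repeated with words read from right to left and $H$ acting on column vectors. The resulting process of fibres and letters is ergodic and has cylinder masses comparable to $\Phi$, so it is the time reversal of $\hat\mu$. Apply Step 2 to it. For $\hat\mu$-almost every $(\gamma,\omega)$ we obtain a unit column vector $\xi$ such that every limit point of $g_n/\|g_n\|$ is $\xi$ times a unit row vector. Moreover $\hat\mu\{x\xi=0\}=0$ for each row $x\ne0$.

By \eqref{eq:mu}, $\PP_\nu$-almost surely $\|x_jg_n\|/\|g_n\|\to|x_j\xi|>0$ and $\|\wedge^2g_n\|/\|g_n\|^2\to0$. So the subadditive cocycle
\[
D_n=\log\|\wedge^2g_n\|-2\log\|x_jg_n\|
\]
satisfies $D_n\to-\infty$ and $D_n/n\to\lambda_2-\lambda_1$. For some $N$, the event $\{D_n\le-1\text{ for all }n\ge N\}$ has positive probability. A typical orbit visits it at times $t_1<t_2<\cdots$ with $t_{i+1}-t_i\ge N$ and $t_i=O(i)$. Subadditivity gives $D_{t_i}\le D_{t_1}-(i-1)$. Hence $\lambda_2<\lambda_1$.
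\end{proof}

The directed graph on $F$ with edges $\gamma\to\gamma i$ is strongly connected. Let $\varpi$ be its period, and let $Z^{(t)}$, $t\in\mathbb Z/\varpi\mathbb Z$, be the corresponding cyclic classes in $Z$. Let $\nu^{(t)}=\varpi\,\nu|_{Z^{(t)}}$. These are probability measures with $\nu^{(t)}Q=\nu^{(t+1)}$. Write $[\phi]$ for the $\alpha$-H\"older constant of $\phi$ on fibres, and $\|\phi\|_\alpha=\|\phi\|_\infty+[\phi]$.

\begin{proposition}\label{prop:mix}
If $\alpha$ is small enough, there is $\rho<1$ such that
\[
|Q^n\phi(z)-\nu^{(t+n)}(\phi)|\le C\rho^n\|\phi\|_\alpha\qquad(z\in Z^{(t)},\ n\ge0).
\]
\end{proposition}

\begin{proof}
Suppose $\dim W_j\ge2$. For unit vectors $x,x'\in W_j$,
\[
\dist(xg_n,x'g_n)\le\Delta_n\dist(x,x'),\qquad\Delta_n=\frac{\|\wedge^2g_n\|}{\|xg_n\|\,\|x'g_n\|}.
\]
By \eqref{eq:mu} and Lemmas \ref{lem:lln} and \ref{lem:gap}, $\frac1n\EE_z\log\Delta_n\to\lambda_2-\lambda_1<0$ uniformly in $z,x,x'$. Choose $n_0$ with $\EE_z\log\Delta_{n_0}\le-1$. As $\log\Delta_{n_0}$ is bounded, $\sup\EE_z\Delta_{n_0}^\alpha<1$ for small $\alpha$. The Markov property then gives, for $z,z'$ in one fibre and some $\rho<1$,
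\[
\sum_{u\in\Sigma_n}p(z,u)\dist(zu,z'u)^\alpha\le C\rho^n\dist(z,z')^\alpha .
\]
The total variation distance between $p(z,\cdot)$ and $p(z',\cdot)$ on $\Sigma_n$ is at most $C\dist(z,z')^\alpha$ by \eqref{eq:p}. It is at most $1-c$ by Lemma \ref{lem:align}(b). Let $\osc\phi$ be the largest oscillation of $\phi$ on a cyclic class. We obtain
\[
|Q^n\phi(z)-Q^n\phi(z')|\le C\rho^n[\phi]\dist(z,z')^\alpha+\min\{C\dist(z,z')^\alpha,1-c\}\osc\phi .
\]
Any two points of one class can be led into a common fibre by words of a fixed length, and these words have probability bounded below. So for all large $n$, with a new $c$,
\[
\osc Q^n\phi\le(1-c)\osc\phi+C\rho^n[\phi],\qquad[Q^n\phi]\le C\osc\phi+C\rho^n[\phi].
\]
Therefore $Q^n$ strictly contracts the seminorm $\osc\phi+\frac c{2C}[\phi]$ for some $n$, and $\osc Q^n\phi$ decays exponentially. Finally, $\nu^{(t)}(Q^n\phi)=\nu^{(t+n)}(\phi)$.
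\end{proof}

\begin{remark}
By \eqref{eq:p}, $\|p(\cdot,v)\|_\alpha\le C\mu[v]$. If $\mu$ is totally ergodic, then $\nu^{(t)}(p(\cdot,v))=\mu[v]$ for every $t$. Proposition \ref{prop:mix} then gives
\[
\mu([u]\cap\sigma^{-|u|-n}[v])=(1+O(\rho^n))\mu[u]\mu[v].
\]
For K\"aenm\"aki measures, this answers the question about the rate of $\psi$-mixing raised after \cite[Theorem 1]{Mor}.
\end{remark}

\section{Holes of finite depth (Theorem \ref{thm:main})}\label{sec:holes}

The idea is to perturb the chain so that it describes the potential at $s_0-\eps$ up to second order, and then to compute its escape rate one step at a time.

\begin{proposition}\label{prop:pressure}
Let $W$ be critical and $\mu=\mu_W$. Let $U$ be a hole of depth $n$, and put $\delta=\mu(U)$. If $n\delta\le c$ and $0\le\eps\le\min\{1/n,\,s_0-m+1\}$, then
\[
P^W_U(s_0-\eps)=\eps\chi_W-\theta_n(\mu,U)+O(\eps^2+n\eps\delta+n\delta^2).
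\]
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbed chain.} We have $\psi^{s_0-\eps}(z,u)=\psi(z,u)e^{\eps b(z,u)}$, where
\[
b(z,u)=q_1^{-1}\log\|x_1g(\gamma,u)\|-q_2^{-1}\log\|x_2g(\gamma,u)\| .
\]
The function $\bar b(z)=\sum_ip(z,i)b(z,i)$ is H\"older, and $\nu(\bar b)=\chi_W$ by Lemma \ref{lem:lln}. Write $\bar b-\chi_W=\phi_0+\phi_1$, where $\phi_0$ is constant on each cyclic class and $\nu^{(t)}(\phi_1)=0$ for all $t$. The series $\sum_jQ^j\phi_1$ converges by Proposition \ref{prop:mix}. The function $\phi_0$ has mean zero, so it is a coboundary on $\mathbb Z/\varpi\mathbb Z$. Hence there is a bounded $\zeta$ with $\zeta-Q\zeta=\bar b-\chi_W$.

The function $\tilde b(z,i)=b(z,i)+\zeta(zi)-\zeta(z)-\chi_W$ is bounded and satisfies $\sum_ip(z,i)\tilde b(z,i)=0$. Define
\[
p_\eps(z,i)=\frac{p(z,i)e^{\eps\tilde b(z,i)}}{\sum_{i'}p(z,i')e^{\eps\tilde b(z,i')}},
\]
and extend it to words as before. The denominator is $e^{O(\eps^2)}$, so
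\begin{align}
p_\eps(z,u)&=p(z,u)e^{O(\eps|u|)},\label{eq:close}\\
\log\psi^{s_0-\eps}(z,u)&=\log p_\eps(z,u)+|u|\big(\eps\chi_W+O(\eps^2)\big)+O(1).\label{eq:tilt}
\end{align}
Let $\PP^\eps$ be the law of this chain from a given $z\in Z^{(t_0)}$, and let $a_t$ be the probability that $\omega|_t$ is admissible. The potential $\Phi^s_W(\gamma,u)$ is comparable to the sum of $\psi^s(z,u)$ over the finitely many $z=(\gamma,x_1,x_2)$ formed from basis vectors. By \eqref{eq:tilt}, it therefore suffices to prove that, for every $z$,
\begin{equation}\label{eq:goal}
\log a_t=-t\big(\theta_n(\mu,U)+O(n\eps\delta+n\delta^2)\big)+o(t)\qquad(t\to\infty).
\end{equation}

\emph{Step 2: a rough bound.} Let $\mathcal F_t$ be generated by the first $t$ letters. For $t\ge n$ let $I_t=\sigma^{-(t-n)}U\in\mathcal F_t$. Let $T_t$ be the event that no $I_j$ with $j\le t$ occurs, so that $a_t=\PP^\eps(T_t)$. By \eqref{eq:mu}, \eqref{eq:close} and $n\eps\le1$,
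\begin{equation}\label{eq:hit}
\PP^\eps(I_t\mid\mathcal F_{t-n})\le C_0\delta .
\end{equation}
Hence $a_{t-1}-a_t=\PP^\eps(T_{t-1}\cap I_t)\le C_0\delta a_{t-n}$.

We claim that $a_t\ge(1-2C_0\delta)a_{t-1}$ for all $t$. This is trivial for $t<n$. If it holds before time $t$, then $a_{t-n}\le(1-2C_0\delta)^{-n}a_{t-1}\le2a_{t-1}$, because $n\delta$ is small. So it holds at time $t$.

By \eqref{eq:mu}, $\delta\ge c^n$. We can therefore fix an integer $L\ge2$, depending only on the matrices, with $\rho^{(L-2)n}\le\delta^2$. Put $K=Ln$. The claim gives
\begin{equation}\label{eq:ratio}
a_{t-j}=(1+O(n\delta))a_{t-1}\qquad(1\le j\le K+n\le t).
\end{equation}

\emph{Step 3: the precise bound.} Let $t\ge K+n$ and $J_t=I_t\setminus\bigcup_{j=1}^nI_{t-j}$. Then $T_{t-1}\cap I_t\subset T_{t-K}\cap J_t$. The difference of these events is covered by the events $T_{t-K-n}\cap I_j\cap I_t$ with $t-K<j<t-n$. Applying \eqref{eq:hit} twice to each of them, we get
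\[
a_{t-1}-a_t=\PP^\eps(T_{t-K}\cap J_t)+O(n\delta^2a_{t-K-n}).
\]
The event $J_t$ depends only on the $2n$ letters ending at position $t$. Put $\phi(z)=\PP_z(J_{2n})$. Then $0\le\phi\le C\delta$ by \eqref{eq:mu}, and $\|\phi\|_\alpha\le C$ by \eqref{eq:p}. By \eqref{eq:close} and Proposition \ref{prop:mix},
\[
\PP^\eps(J_t\mid\mathcal F_{t-K})=e^{O(K\eps)}Q^{K-2n}\phi(z_{t-K})=\nu^{(t_0+t-2n)}(\phi)+O(n\eps\delta+\delta^2).
\]
Together with \eqref{eq:ratio}, this yields
\[
\log\frac{a_t}{a_{t-1}}=-\nu^{(t_0+t-2n)}(\phi)+O(n\eps\delta+n\delta^2).
\]
The average of $\nu^{(t)}(\phi)$ over a period is $\mu(J_{2n})$. By invariance of $\mu$,
\[
\mu(J_{2n})=\mu\Big(\bigcup_{j=0}^n\sigma^{-j}U\Big)-\mu\Big(\bigcup_{j=0}^{n-1}\sigma^{-j}U\Big)=\theta_n(\mu,U).
\]
Summing over $t$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the two inequalities for $s_0-s_U$. The theorem then follows from Theorem \ref{thm:dim}.

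Let $\mu\in\K$ and $\delta=\mu(U)$. By Lemma \ref{lem:gibbs}, choose a critical $W$ with $\mu_W=\mu$ and $\chi_W=\chi(\mu)$. Put $\eps=\theta_n(\mu,U)/\chi(\mu)+C'n\delta^2$. If $c\le1/C'$, then $\eps\le(1+1/\chi(\mu))\delta$. So for small $c$, Proposition \ref{prop:pressure} applies with an error $O(n\delta^2)$ whose constant does not depend on $C'$. For large $C'$ we get $P_U(s_0-\eps)\ge P_U^W(s_0-\eps)\ge0$. This proves the upper bound. In particular,
\begin{equation}\label{eq:rough}
0\le s_0-s_U\le C\min_{\mu\in\K}\mu(U).
\end{equation}

By \eqref{eq:max}, $P_U^W(s_U)=0$ for some $W$. For non-critical pairs $P^W<0$ near $s_0$, so by \eqref{eq:rough} this $W$ is critical if $c$ is small. Let $\mu=\mu_W$. Proposition \ref{prop:pressure}, \eqref{eq:rough} and Lemma \ref{lem:gibbs} give
\[
\theta_n(\mu,U)-Cn\mu(U)^2\le(s_0-s_U)\chi_W\le(s_0-s_U)\chi(\mu).
\]
This proves the lower bound.
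\end{proof}

\begin{remark}\label{rem:sharp}
Take $k$ similarities with equal ratios, so that $\K$ consists of the uniform Bernoulli measure $\mu$. Let $U=[1^{n-1}2]$ and $\delta=k^{-n}$. Then $\theta_n(\mu,U)=\delta-\delta^2$. The admissible words have generating function $1/(1-kx+x^n)$, see \cite{GO}. Hence $\chi(\mu)(s_0-s_U)=\log y$, where $y$ is the root near $1$ of $y=1+\delta y^n$. That is,
\[
\chi(\mu)(s_0-s_U)=\delta+(n-\tfrac12)\delta^2+O(n^2\delta^3).
\]
So an error of order $n\mu(U)^2$ does occur. Next, by Mykkeltveit's theorem \cite{Myk}, there are holes of depth $n$ made of $(1+o(1))k^n/n$ cylinders for which $\Sigma_U=\emptyset$. So Theorem \ref{thm:main} fails for every $c>1$.
\end{remark}

\section{Cylinders and balls (Theorems \ref{thm:cyl} and \ref{thm:ball})}

By \eqref{eq:mu} we can fix $\kappa<1$ such that $\|A_i\|\le\kappa$ for all $i$, and $\mu[u]\le\kappa^{|u|}$ for all words $u$ and all $\mu\in\K$.

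\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Let $w\in\Sigma_n$ have least period $\ell$, and let $1\le j\le n$. The set $[w]\cap\sigma^{-j}[w]$ is empty unless $j$ is a period of $w$. By \eqref{eq:mu}, its measure is at most $C\kappa^j\mu[w]$. For $j=\ell$ it equals $[w^+]$. If $j\le n/2$ is a period, then $\ell$ divides $j$ by the Fine--Wilf theorem, and the set lies in $[w^+]$. Hence
\[
\theta_n(\mu,[w])=\mu[w]-\mu[w^+]+O(\kappa^{n/2}\mu[w]).
\]
Also $\mu[w]-\mu[w^+]\ge c\mu[w]$ by \eqref{eq:mu}, and $n\mu[w]\le n\kappa^n$. The first claim now follows from Theorem \ref{thm:main}.

Let $w=\omega|_n$. If $\omega$ is not periodic, then $\ell\to\infty$ and $\mu[w^+]\le C\kappa^\ell\mu[w]$. If $\omega$ has least period $\ell$, then $w^+=\omega|_{n+\ell}$ for $n\ge2\ell$.
\end{proof}

\begin{remark}\label{rem:periodic}
(1) Suppose that the matrices are Zariski dense in $GL_d(\R)$. Then $F$ is trivial, the only pair is $W=(\wedge^{m-1}\R^d,\wedge^m\R^d)$, and $\K=\{\mu\}$. Let $\omega=uuu\cdots$ have least period $|u|$, and suppose that the eigenvalues of $A_u$ have distinct moduli $e_1>\dots>e_d$. Put $e=e_1\cdots e_{m-1}e_m^{s_0-m+1}$.

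On each of $W_1,W_2$, the powers of $A_u$ divided by the powers of the leading eigenvalue converge to a rank one map. By Lemma \ref{lem:gap} and dominated convergence, $e^{-j}\mu[u^jv]=e^{-j}\int p(z,u^jv)\,d\nu$ has a positive limit for every word $v$. Therefore
\[
\lim_{n\to\infty}\frac{\dim\Lambda-\dim\Lambda_{[\omega|_n]}}{\mu[\omega|_n]}=\frac{1-e}{\chi(\mu)} .
\]

(2) In general this limit does not exist. Let
\[
A_1=\begin{pmatrix}0&1/9\\4/9&0\end{pmatrix},\qquad A_2=\begin{pmatrix}4/9&0\\0&1/9\end{pmatrix}.
\]
The square roots of the entries are the transition probabilities of a chain on two states, with edges labelled $1$ and $2$ and stationary vector $(2/3,1/3)$. The law $\mu$ of the labels is ergodic and satisfies $\mu[u]\asymp\|A_u\|^{1/2}$. So $s_0=1/2$ and $\K=\{\mu\}$. For $0<s<1$, $P(s)$ is the logarithm of the spectral radius of a positive matrix depending analytically on $s$, so $P$ is differentiable at $s_0$.

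We have $\mu[1^{2j}]=(2/9)^j$ and $\mu[1^{2j+1}]=\frac49(2/9)^j$. Hence the quotient of the deficit by $\mu[1^n]$ tends to $5/(9\chi(\mu))$ along even $n$, and to $1/(2\chi(\mu))$ along odd $n$. Thus the limit in \cite[Theorem 2.2]{KR} can fail to exist when the strong-Gibbs assumption is dropped.
\end{remark}

To approximate balls by cylinders we need a decay estimate, proved by an argument familiar from \cite{KLW}. For a polynomial $R$ on $\R^d$ write $\|R\|=\max_\Lambda|R|$. Constants may now depend on the translations.

\begin{lemma}\label{lem:poly}
There is $\beta>0$ such that $\mu\{|R\circ\pi|\le t\|R\|\}\le Ct^\beta$ for all $\mu\in\K$, all $t>0$, and all $R$ of degree at most $2$ with $\|R\|>0$.
\end{lemma}

\begin{proof}
The map $R\mapsto R\circ f_i$ is a linear bijection of the polynomials of degree at most $2$. It sends the subspace of those vanishing on $\Lambda$ into itself, and hence onto itself. So it is invertible on the quotient, and $\|R\circ f_i\|\ge c\|R\|$.

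By compactness there is $N$ such that every $R$ satisfies $|R|\ge\frac12\|R\|$ on $f_v(\Lambda)$ for some $v\in\Sigma_N$. Apply this to $R\circ f_u$. Every cylinder $[u]$ of length $jN$ then contains a cylinder of length $(j+1)N$ on which $|R\circ\pi|\ge\frac12c^{jN}\|R\|$. By \eqref{eq:mu}, this cylinder carries at least a fixed proportion $c'$ of $\mu[u]$. So for $t<\frac12c^{jN}$ the measure in question is at most $(1-c')^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Since $\dim\Lambda=s_0>0$, the set $\Lambda$ is not a point. So the polynomials $|x-y|^2-r^2$ have norms bounded below for small $r\ge0$. Lemma \ref{lem:poly} gives, for $\mu\in\K$ and small $r$,
\[
\mu(U_t)\le Ct^\beta\quad(t>0),\qquad\mu(U_{r+t}\setminus U_{r-t})\le Ct^\beta\quad(0<t<r).
\]
Also $\mu(U_r)\ge r^C$, because $U_r$ contains a cylinder of length $O(\log(1/r))$.

Put $n=\lceil L\log(1/r)\rceil$. Let $U^-$ and $U^+$ be the unions of the cylinders of length $n$ that are contained in $U_r$ and that meet $U_r$, respectively. For a large constant $L$ we have $\mu(U^+\setminus U^-)\le\mu(U_r)^2$. Hence
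\[
|\theta_n(\mu,U^\pm)-\theta_n(\mu,U_r)|\le(n+1)\mu(U_r)^2 .
\]
Now $\Lambda_{U^+}\subset\Lambda_{U_r}\subset\Lambda_{U^-}$ and $n\mu(U_r)\to0$. By Theorem \ref{thm:main}, it remains to show that $\theta_n(\mu,U_r)\ge c\mu(U_r)$ and $\theta_n(\mu,U_r)=\mu(U_r^\circ)+o(\mu(U_r))$.

If $\omega\in U_r\cap\sigma^{-j}U_r$ and $u=\omega|_j$, then $|f_u(y)-y|<2r$. So $[u]\subset U_{2r+C\kappa^j}$, and by \eqref{eq:mu},
\begin{equation}\label{eq:return}
\mu(U_r\cap\sigma^{-j}U_r)\le C(r^\beta+\kappa^{j\beta})\mu(U_r).
\end{equation}
Thus, for a large fixed $J$ and small $r$, at least half of the mass of $U_r$ does not return at any time in $(J,n+J]$. Each such point has a last visit to $U_r$ in $[0,J]$, followed by $n$ steps outside $U_r$. Hence $(J+1)\theta_n(\mu,U_r)\ge\frac12\mu(U_r)$.

Now fix any $J$. For small $r$ and $j\le J$, the set $U_r\cap\sigma^{-j}U_r$ is exactly the union of the sets $uU_r$ with $|u|=j$ and $f_u(y)=y$. For every $j$, this union has measure at most $C\kappa^{j\beta}\mu(U_r)$, as in \eqref{eq:return}. So both $\theta_n(\mu,U_r)$ and $\mu(U_r^\circ)$ differ from $\theta_J(\mu,U_r)$ by at most $C(\kappa^{J\beta}+nr^\beta)\mu(U_r)$. Let $r\to0$ and then $J\to\infty$.
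\end{proof}

\section{The case of the strong open set condition (Theorem \ref{thm:dim})}\label{sec:sosc}

Recall that the strong open set condition asks for a bounded open set $O$ that meets $\Lambda$ and whose images $f_i(O)$ are disjoint subsets of $O$. For a system satisfying (B), the dimension of the attractor equals the zero of the pressure. This is due to \cite{BHR} for $d=2$, to \cite{Rap} and \cite[Theorem 1.5]{MS} for $d=3$, and to \cite[Theorem 1.1]{LPZ} in the Zariski dense case.

The conditions on the matrices in (B) pass to every finite family that generates a Zariski dense subsemigroup of $H$. For proximality this is again the Gol'dsheid--Margulis theorem. Also, $\dim\Lambda_U\le s_U$ always holds, by the covering argument of \cite{Fal}. So it suffices to find such subsystems inside $\Sigma_U$ that satisfy the strong open set condition and whose pressures vanish almost at $s_U$. Passing to subsystems in this way follows \cite{MS}. The additional difficulty is to avoid the hole.

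\begin{proof}[Proof of Theorem \ref{thm:dim} under \textup{(B)}]
We use a simple device twice. If $M$ exceeds the lengths of the words in a finite set, then appending to each of them the same word beginning with $1^M2$ produces a prefix-free set.

By Schreier's lemma there is a finite set $\mathcal S_0$ of loops, including the empty word, whose matrices generate a Zariski dense subgroup of $H$. Choose a loop $v_O$ with $f_{v_O}(\Lambda)\subset O$, and a large multiple $M$ of $\#F$. Then $\mathcal S=\{u1^M2^Mv_O:u\in\mathcal S_0\}$ is a prefix-free set of loops. The quotients $A_vA_{v'}^{-1}$ with $v,v'\in\mathcal S$ generate a Zariski dense subgroup of $H$.

\emph{Step 1: a place where loops can be inserted.} Let $Y$ be the union of the cylinders $[ww']$, with $w,w'\in\Sigma_n$, such that $wvw'$ is admissible for all $v\in\mathcal S$. Fix a critical $W$ and $z\in Z$. For each $w$, the points $zw$ and $zwv$, $v\in\mathcal S$, lie in one fibre. By Lemma \ref{lem:align}(b), there is a set of words $w'$ of $\PP_{zw}$-probability at least $c_1$ on which $p(z,ww')\le Cp(z,wvw')$ for all $v\in\mathcal S$. By \eqref{eq:mu}, the first $2n+|v|$ letters fail to be admissible with $\PP_z$-probability at most $Cn\mu_W(U)$. Hence
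\[
\PP_z(Y)\ge c_1-Cn\mu_W(U)\ge c_1/2
\]
if the constant $c$ of the theorem is small.

Using this on consecutive blocks of length $2n$, we get $P_Y^W(s_0)\le-c_1/(4n)$. By \eqref{eq:max}, $P_Y(s_0)\le-c_2/n$ for some $c_2>0$. Lowering $s$ by $\eps$ raises the pressure by at most $C\eps$. So \eqref{eq:rough} gives $P_Y(s_U)<0$, again if $c$ is small.

Let $\eta$ be an ergodic measure on $\Sigma_U$ with $h_\eta+E_\eta(s_U)=0$. It cannot be carried by $\Sigma_Y$, so $\eta(Y)>0$. Choose an ergodic lift $\hat\eta$, a pair $W$ attaining the maximum in \eqref{eq:energy}, and a cylinder $[\gamma,ww']$ of positive measure with $[ww']\subset Y$. From now on constants may depend on $U$.

\emph{Step 2: the subsystems.} Write $\Phi=\Phi_W^{s_U}$. For $N\ge2n$, let $\mathcal B_N$ be the set of loops $u\in\Sigma_N$ that begin with $ww'$ and for which $uww'$ is admissible. By ergodicity, $\hat\eta([\gamma,ww']\cap\hat\sigma^{-N}[\gamma,ww'])$ is bounded below along an infinite sequence of $N$. Along this sequence, the theorems of Shannon--McMillan--Breiman and Kingman give
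\[
\sum_{u\in\mathcal B_N}\Phi(\gamma,u)\ge e^{-o(N)}.
\]

Fix one word $ww'w''$ in some $\mathcal B_{N_0}$, and put $\mathcal C_0=\{wvw'w'':v\in\mathcal S\}$. This is a prefix-free set of loops. The quotients of its matrices generate a Zariski dense subgroup of $H$, and so its matrices generate a Zariski dense subsemigroup. Every word in $\mathcal C_0\cup\mathcal B_N$ begins with $w$ and stays admissible when followed by $w$. Since $|w|=n$, all concatenations of these words are admissible.

The proof of Lemma \ref{lem:align}(a) gives a finite set $\mathcal C_1\supset\mathcal C_0$ of concatenations of words of $\mathcal C_0$ with the following property. For all $g,g'\in H$, some $v\in\mathcal C_1$ satisfies $\|g\,g(\gamma,v)g'\|\ge c\|g\|\|g'\|$ on both $W_1$ and $W_2$. Apply the device above over the alphabet $\mathcal C_0$ to obtain a prefix-free set $\mathcal C=\{vv_*:v\in\mathcal C_1\}$. Put
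\[
\mathcal A_N=\{vu:v\in\mathcal C,\ u\in\mathcal B_N\}.
\]
This set is prefix-free and each of its words contains $v_O$. So $(f_u)_{u\in\mathcal A_N}$ satisfies the strong open set condition with the set $O$. The quotients of its matrices include those of $\mathcal C_0$, so its matrices generate a Zariski dense subsemigroup of $H$. Its attractor lies in $\Lambda_U$.

Given $u_1,\dots,u_j\in\mathcal B_N$, we can choose $v_1,\dots,v_j\in\mathcal C$ one after another so that
\[
\Phi(\gamma,v_1u_1\cdots v_ju_j)\ge c^j\prod_{i=1}^j\Phi(\gamma,u_i),
\]
with $c$ independent of $N$. Hence the pressure of the subsystem at $s_U$ is at least $-o(N)$. Its matrices have norm at most $\kappa^N$, so lowering $s$ by $\eps$ raises this pressure by at least $\eps N\log(1/\kappa)$. Its zero is therefore at least $s_U-o(1)$, and $\dim\Lambda_U\ge s_U$.
\end{proof}

\end{document}
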